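# An elementary proof of the Alsmeyer–Rösler theorem on weighted minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_j$, $j\in J$, be finitely or countably many weights with $|J|\ge 2$ and $\inf_jT_j>1$. Alsmeyer and Rösler proved that the equation $W\stackrel{d}{=}\inf_jT_jW_j$, with i.i.d. $W,W_j$, has a positive solution exactly when $\sum_jT_j^{-\alpha}=1$ for some $\alpha>0$. The positive solutions are then the Weibull laws of index $\alpha$ or, for lattice weights, their periodic variants. We give a short proof of this theorem, with no additional hypothesis, from one variance inequality and Fatou's lemma for series. It uses no martingale, no compactness argument and no theorem of Choquet–Deny or de Finetti type.

## 1. Introduction

Let $T=(T_j)_{j\in J}$ be a sequence of positive numbers, where $J=\mathbb N$ or $J$ is a finite set $\{1,\dots,|J|\}$ with $|J|\ge2$. We study the equation

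$$W\stackrel{d}{=}\inf_{j\in J}T_jW_j, \tag{1.1}$$

in which $W,W_1,W_2,\dots$ are independent with a common law $F$. Write $\mathfrak F_T^+$ for the set of solutions $F$ concentrated on $\mathbb R^>=(0,\infty)$. If

$$\sum_{j\in J}T_j^{-\alpha}=1 \tag{1.2}$$

for some $\alpha>0$, then $-\alpha$ is called the *characteristic exponent* of $T$. It is unique: (1.2) forces all $T_j>1$, so the sum decreases strictly in $\alpha$ wherever it is finite.

Finite $J$ was considered by Shimizu [11]. The main theorem of Alsmeyer and Rösler [4, Theorem 4.2] determines $\mathfrak F_T^+$ for finite or countable $J$ when $\inf_jT_j>1$ and (1.2) holds. Their Propositions 2.3(c) and 3.3 add that, for such weights, $\mathfrak F_T^+$ is empty if (1.2) has no root. We prove these statements together as Theorem 4.2 below.

The proof in [4] runs a Markov chain on the Ulam–Harris tree, shows that a family of martingales converges simultaneously to a harmonic limit, and identifies the limit by Deny's representation theorem [7]. Alsmeyer, Biggins and Meiners [2] treat random weights, and Alsmeyer and Mallein [3] simplify that treatment. For deterministic weights, both papers assume (1.2) and need $\sum_jT_j^{-\alpha}\log T_j<\infty$. They therefore do not give the full theorem: take $T_j=Cj\log^2(j+1)$ with $C$ chosen so that $\alpha=1$.

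As in [4], we first make the equation linear. For a law $F$ on $\mathbb R^>$ put

$$\nu_F(t)=-\log F([t,\infty))\in[0,\infty],\qquad t>0 .$$

This function is nondecreasing and left continuous, with limits $0$ at $0$ and $\infty$ at $\infty$. The infimum in (1.1) is at least $t$ exactly when $W_j\ge t/T_j$ for every $j$. Hence $F\in\mathfrak F_T^+$ if and only if

$$\nu_F(t)=\sum_{j\in J}\nu_F(t/T_j)\qquad\text{for all }t>0. \tag{1.3}$$

On the set where $\nu_F$ is finite, the substitution $t=e^{-x}$ turns (1.3) into an integrated Cauchy functional equation on a half line. One could therefore appeal to the theorem of Lau and Rao [9], but that theorem contains the whole difficulty. Ramachandran [10] proved it by a compactness argument for ratios of translates, and Alzaid, Rao and Shanbhag [5] proved it by de Finetti's theorem.

Our argument works directly with the ratios $\nu_F(t/T_j)/\nu_F(t)$, which sum to one over $j$. A variance computation shows that the $j$th ratio cannot decrease when $t$ is replaced by $t/T_j$. It follows that this ratio is at most $T_j^{-\alpha}$ and tends to $T_j^{-\alpha}$ as $t\downarrow0$, where $\alpha$ is the order of $\nu_F$ at $0$. Summing over $j$ then forces equality for every $t$.

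The first of these steps, Lemma 2.2, rests on known ideas. The probability measure in its proof is the $n$-step law of the chain in [4], and the use of exchangeability for such equations is that of [5]. The computation is the classical proof that infinitely many exchangeable events are nonnegatively correlated; see [1]. Log-convexity inequalities of this kind also occur in the work of Davies and Shanbhag [6] and Jarczyk [8], and we claim no novelty for the lemma. (Our account of the methods of [5, 6, 8, 10] is from memory.) The contribution here is the squeeze (3.3)–(3.4), which passes from that inequality to the theorem without any representation of solutions. No result of the cited papers is used in the proofs.

Section 2 contains two lemmas, Section 3 produces the characteristic exponent, and Section 4 states and proves the theorem. Section 5, which is not needed for the theorem, completes the list of solutions for positive weights. Negative weights are the subject of separate results in [4, Section 5] and are not considered here.

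## 2. Basic properties of a solution

Throughout Sections 2–4 we assume

$$\kappa:=\inf_{j\in J}T_j>1 .$$

In this section and the next, fix $F\in\mathfrak F_T^+$ and write $\nu=\nu_F$. Since $\nu(0+)=0$, the set $I=\{t>0:\nu(t)<\infty\}$ is a nonempty interval with left endpoint $0$.

**Lemma 2.1.** *We have $\nu(t)>0$ for all $t>0$.*

**Proof.** If $\nu(t)=0$, then (1.3) and monotonicity give $\nu(\kappa t)=\sum_j\nu(\kappa t/T_j)=0$. By induction $\nu(\kappa^nt)=0$ for all $n$, which contradicts $\nu(s)\to\infty$ as $s\to\infty$. □

We may thus define, for $t\in I$ and $j\in J$,

$$q_j(t)=\frac{\nu(t/T_j)}{\nu(t)}\in(0,1].$$

By (1.3), $\sum_jq_j(t)=1$. For a word $v=(v_1,\dots,v_n)\in J^n$ let $L(v)=T_{v_1}\cdots T_{v_n}$. All terms in (1.3) are nonnegative, so it can be iterated to give

$$\nu(t)=\sum_{v\in J^n}\nu\big(t/L(v)\big),\qquad t>0,\ n\ge1. \tag{2.1}$$

**Lemma 2.2.** *We have $q_j(t)\le q_j(t/T_j)$ for all $t\in I$ and $j\in J$.*

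**Proof.** Let $n\ge3$. By (2.1), the weights $\nu(t/L(v))/\nu(t)$ define a probability $\mathbb P$ on $J^n$. The product $L(v)$ does not depend on the order of the letters. Summing out the unrestricted letters with (2.1), we therefore get, for any positions $k\ne l$,

$$\mathbb P(v_k=j)=\frac{\nu(t/T_j)}{\nu(t)}=q_j(t),\qquad
\mathbb P(v_k=v_l=j)=\frac{\nu(t/T_j^2)}{\nu(t)}=q_j(t)\,q_j(t/T_j).$$

Let $N$ be the number of letters of $v$ equal to $j$. The inequality $(\mathbb EN)^2\le\mathbb EN^2$ reads

$$n^2q_j(t)^2\le n\,q_j(t)+n(n-1)\,q_j(t)\,q_j(t/T_j).$$

Divide by $n^2q_j(t)$ and let $n\to\infty$. □

## 3. Existence of the characteristic exponent

**Proposition 3.1.** *There is an $\alpha>0$ satisfying (1.2). Moreover, $\nu$ is finite on $\mathbb R^>$ and*

$$\nu(t/T_j)=T_j^{-\alpha}\,\nu(t)\qquad\text{for all }t>0,\ j\in J. \tag{3.1}$$

**Proof.** Define

$$\alpha=\limsup_{s\downarrow0}\frac{\log\nu(s)}{\log s}\in[0,\infty],$$

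and read $T_j^{-\infty}$ as $0$.

Fix $t\in I$ and $j\in J$. For $0<s\le t/T_j$, let $n=n(s)\ge1$ be the integer with $t/T_j^{n+1}<s\le t/T_j^n$. Monotonicity of $\nu$, telescoping and Lemma 2.2 give

$$
\begin{aligned}
\nu(s)&\ge\nu(t/T_j^{n+1})=\nu(t)\prod_{k=0}^{n}q_j(t/T_j^k)\ge\nu(t)\,q_j(t)^{n+1},\\
\nu(s)&=\nu(sT_j^n)\prod_{k=1}^{n}q_j(sT_j^k)\le\nu(t)\,q_j(s)^n .
\end{aligned}
\tag{3.2}
$$

As $s\downarrow0$ we have $n\to\infty$ and $|\log s|/n\to\log T_j$, so that $\liminf_{s\downarrow0}\nu(s)^{1/n}=T_j^{-\alpha}$. Taking $n$th roots and lower limits in (3.2), we obtain

$$q_j(t)\le T_j^{-\alpha}\le\liminf_{s\downarrow0}q_j(s). \tag{3.3}$$

Now sum over $j$ and apply Fatou's lemma:

$$1=\sum_{j}q_j(t)\le\sum_{j}T_j^{-\alpha}\le\liminf_{s\downarrow0}\sum_{j}q_j(s)=1. \tag{3.4}$$

This proves (1.2), which rules out $\alpha=\infty$ and, since $|J|\ge2$, also $\alpha=0$. Equality in (3.4) also forces $q_j(t)=T_j^{-\alpha}$ for every $j$. Thus (3.1) holds for all $t\in I$.

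It remains to show that $I=\mathbb R^>$. If $t/\kappa\in I$, then all the points $t/T_j$ lie in $I$. Apply (3.1) at these points with the weight $T_1$, and use (1.3) twice:

$$\nu(t)=\sum_j\nu(t/T_j)=T_1^{\alpha}\sum_j\nu\big(t/(T_1T_j)\big)=T_1^{\alpha}\,\nu(t/T_1)<\infty .$$

Hence $\kappa I\subset I$, and $\kappa>1$ gives $I=\mathbb R^>$. □

## 4. The positive solutions

Let $\mathbb G$ be the closed multiplicative subgroup of $\mathbb R^>$ generated by the $T_j$. It is not $\{1\}$, so it is either $\mathbb R^>$ or $r^{\mathbb Z}$ for some $r>1$.

**Definition 4.1.** For $c,\alpha>0$, let $\mathrm{Weib}(c,\alpha)$ be the law $F$ with $\nu_F(t)=ct^\alpha$. For $r>1$, let $\mathfrak H(r,\alpha)$ be the set of left continuous functions $h:\mathbb R^>\to[0,\infty)$, $h\not\equiv0$, such that $h(rt)=h(t)$ for all $t$ and $h(t)t^\alpha$ is nondecreasing. For such $h$, let $r\text{-}\mathrm{Weib}(h,\alpha)$ be the law $F$ with $\nu_F(t)=h(t)t^\alpha$.

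The function $h(t)t^\alpha$ is multiplied by $r^\alpha$ when $t$ is multiplied by $r$. It therefore has limits $0$ at $0$ and $\infty$ at $\infty$, and does define a law on $\mathbb R^>$. In [4] the function $h\equiv0$ is also admitted and stands by convention for $\delta_0$, which is not a positive solution.

**Theorem 4.2** (Alsmeyer and Rösler)**.** *Let $|J|\ge2$ and $\inf_jT_j>1$. If $T$ has no characteristic exponent, then $\mathfrak F_T^+=\emptyset$. If $T$ has characteristic exponent $-\alpha$, then the following hold.*

(a) *If $\mathbb G=\mathbb R^>$, then $\mathfrak F_T^+=\{\mathrm{Weib}(c,\alpha):c>0\}$.*

(b) *If $\mathbb G=r^{\mathbb Z}$ with $r>1$, then $\mathfrak F_T^+=\{r\text{-}\mathrm{Weib}(h,\alpha):h\in\mathfrak H(r,\alpha)\}$.*

**Proof.** Let $F\in\mathfrak F_T^+$. By Proposition 3.1 the characteristic exponent $-\alpha$ exists, which proves the first assertion. By the same proposition and Lemma 2.1, the left continuous function $h(t)=t^{-\alpha}\nu_F(t)$ is finite and positive, and $h(t/T_j)=h(t)$ for all $t$ and $j$. Hence $h(gt)=h(t)$ for every $g$ in the group $\mathbb G_0$ generated algebraically by the $T_j$. This group is dense in $\mathbb G$.

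In case (a), each $t>0$ is the limit of an increasing sequence $g_n\in\mathbb G_0$, so $h(t)=\lim_nh(g_n)=h(1)$. In case (b), $\mathbb G$ is discrete, so $r\in\mathbb G_0$ and $h\in\mathfrak H(r,\alpha)$. In both cases $F$ is of the stated form.

Conversely, every law listed in (a) or (b) satisfies $\nu_F(t/T_j)=T_j^{-\alpha}\nu_F(t)$ for all $t$ and $j$. Summing over $j$ and using (1.2) gives (1.3). □

## 5. The remaining cases with positive weights

We now allow any value of $\kappa=\inf_jT_j$ and any law $F$ on $\mathbb R$. The facts below, and essentially their proofs, are from [4, Sections 1 and 2].

The law $\delta_0$ always solves (1.1). For any solution, $\overline F(t)=F([t,\infty))$ satisfies $\overline F(t)\le\overline F(t/T_1)\overline F(t/T_2)$. Taking $t=0$, and then letting $t\downarrow0$, shows that $\overline F(0)$ and $\overline F(0+)$ lie in $\{0,1\}$. A solution other than $\delta_0$ is therefore concentrated on $(0,\infty)$ or on $(-\infty,0)$.

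The increasing homeomorphism $x\mapsto-1/x$ from $[-\infty,0)$ to $[0,\infty)$ commutes with infima and turns multiplication by $T_j$ into multiplication by $1/T_j$. It thus maps the negative solutions for $T$ bijectively onto the positive solutions for $(1/T_j)_{j\in J}$. Only $\mathfrak F_T^+$ for $\kappa\le1$ is left to determine.

**Proposition 5.1.**

(a) *If $\kappa<1$, then $\mathfrak F_T^+=\emptyset$.*

(b) *If $\kappa=1$ and no weight equals $1$, then $\mathfrak F_T^+=\{\delta_a:a>0\}$.*

(c) *If $\kappa=T_i=1$ and $b=\inf_{j\ne i}T_j$, then $\mathfrak F_T^+$ consists of the laws $F$ with $F([a,ba])=1$ for some $a>0$.*

**Proof.** (a) If $T_i<1$, then (1.3) gives $\nu_F(t)\ge\nu_F(t/T_i^n)\to\infty$ for every $t>0$. This contradicts $\nu_F(0+)=0$.

(b) Every right neighbourhood of $1$ contains infinitely many weights. So (1.3) and left continuity give $\nu_F\ge2\nu_F$. Thus $\nu_F$ takes only the values $0$ and $\infty$, and $F$ is a point mass. Conversely, $\inf_jT_ja=a$ for every $a>0$.

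(c) Here (1.3) says that $\nu_F(t/T_j)=0$ for all $j\ne i$ whenever $\nu_F(t)<\infty$. By left continuity, this means that $\nu_F(t/b)=0$ whenever $\nu_F(t)<\infty$. The latter condition holds if $F([a,ba])=1$ for some $a>0$. Conversely, if it holds, then $a=\inf\operatorname{supp}F$ is positive and $\nu_F(t)=\infty$ for $t>ba$, so $F([a,ba])=1$. □
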